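\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\addtokomafont{section}{\rmfamily}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\uone}{\mathfrak{u}(1)}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tf}{\mathfrak{t}}
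\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\stab}{\mathfrak{stab}}
\newcommand{\intprod}{\mathbin{\lrcorner}}

\title{\rmfamily An elementary classification of geometries with parallel, skew-symmetric and closed torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Moroianu and Schwahn have classified the Riemannian manifolds that admit a metric connection whose torsion is a parallel and closed $3$-form. We give a short proof of their theorem from textbook facts. The classification results of holonomy theory on which it has so far depended are replaced by one application of the first Bianchi identity to a root plane of a compact simple Lie algebra.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A $3$-form $\tau$ on a connected Riemannian manifold $(M,g)$ determines a metric connection $\nabla^\tau=\nabla^g+\tau$ with skew-symmetric torsion $2\tau$. The condition $\nabla^\tau\tau=0$ is familiar from naturally reductive, nearly K\"ahler and Sasaki geometry, and the condition $d\tau=0$ from pluriclosed metrics and string theory. This note is about what happens when both hold.

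\begin{defn}[\cite{MS26}]
The triple $(M,g,\tau)$ is a \emph{PSCT geometry} if $\nabla^\tau\tau=0$ and $d\tau=0$. It is \emph{$\stab(\tau)$-irreducible} if the annihilator $\stab(\tau)\subset\so(T_pM)$ of $\tau_p$ acts irreducibly on $T_pM$.
\end{defn}

Agricola--Ferreira--Friedrich \cite[Thm.~4.1]{AFF} treated the complete, simply connected, Riemannian irreducible case in dimension at least $5$; see also \cite{Pap}. Their argument uses the skew-torsion holonomy theorem \cite{Nagy,OR} and Berger's holonomy theorem. The general classification is due to Moroianu--Schwahn \cite[Thms.~A and~B]{MS26}. They identify the irreducible factors by means of \cite[Thm.~4.4]{MS24} and its proof. That result extends the Cleyton--Swann classification \cite{CS}, which in turn uses a description of the spaces of curvature tensors of all irreducible orthogonal representations.

We give a direct proof of the theorem of Moroianu and Schwahn. It has two parts.

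\medskip\noindent
\textbf{Theorem A.} (Theorem~\ref{thm:split} below)
{\em A PSCT geometry is locally a Riemannian product of $\stab(\tau_i)$-irreducible PSCT geometries $(M_i,g_i,\tau_i)$, with $\tau=\sum_i\tau_i$. The product is global when $(M,g)$ is complete and simply connected.}

\medskip\noindent
\textbf{Theorem B.} (Theorem~\ref{thm:irred} below)
{\em A $\stab(\tau)$-irreducible PSCT geometry with $\tau\neq0$ is either a $3$-manifold with a constant multiple of its volume form, or is locally isomorphic to one of $H$, $\h$, $H^\C/H$ with a constant multiple of the canonical $3$-form, for a compact simple Lie group $H$. The holonomy algebra of $\nabla^\tau$ is zero for the $(\pm)$-connections of $H$, it is $\uone$ for the characteristic connections of non-round $\alpha$-Sasaki $3$-manifolds, and it is $\stab(\tau)$ in all other cases.}

\medskip
As in \cite{AFF}, we regard $\tau$ as a parallel Lie bracket on $TM$. Theorem~A is then the decomposition of a Lie algebra into its center and its simple ideals; this recasts the splitting arguments of \cite{AFF,MS26}. The substance lies in Theorem~B. On a simple factor the curvature has the form $R^g_{X,Y}=\ad_{A[X,Y]}$ with $A$ symmetric. By the Bianchi identity, a vector commuting with $X$ and $Y$ also commutes with $A[X,Y]$. In rank at least two, this remark alone forces $A$ to be scalar (Proposition~\ref{prop:curv}), and then the metric is locally symmetric. We use no list of holonomy groups, symmetric spaces or simple Lie algebras, and the compact, flat and noncompact cases are treated together.

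The statement of Proposition~\ref{prop:curv} is known from the classification of irreducible holonomy representations \cite{Sch}, and its geometric consequence is a standard one; see \cite[\S\S2 and~5]{Gal}. Closely related characterizations of simple Lie groups by $G$-structures are due to L\^e \cite[\S4]{Le} and Min-Oo \cite{MO}. What we contribute is the short proof of the proposition, and the resulting self-contained proof of the classification. The use of singular elements of a maximal abelian subalgebra is in the spirit of Simons' proof of Berger's theorem \cite{Sim}, and root space arguments of a similar kind are used for the Hom--Jacobi identity \cite{GD}. The last step of our proof is a simple case of the known description of commuting linear maps \cite{Tang,BZ}.

In Section~\ref{sec:almHerm} we also deduce the structure theorem for almost Hermitian PSCT geometries \cite[Thm.~C]{MS26}. The further applications of the classification in \cite[Thms.~D and~E]{MS26} are not revisited here.

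\section{Preliminaries}
\label{sec:prelim}

Manifolds are connected, and an isomorphism of PSCT geometries is an isometry preserving the $3$-forms. We write $\langle\cdot,\cdot\rangle$ for $g$ and use it to identify $2$-forms with skew-symmetric endomorphisms, so that $(X\wedge Y)Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X$. The curvature of a connection is $R_{X,Y}=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{\mathcal L_XY}$. Square brackets of tangent vectors denote the pointwise operation defined by
\[
\langle[X,Y],Z\rangle:=\tau(X,Y,Z).
\]
With $\ad_X:=[X,\cdot\,]$ we have $\nabla^\tau_X=\nabla^g_X+\ad_X$. Each $\ad_X$ is skew-symmetric, and $\stab(\tau)$ consists of the skew-symmetric derivations of this bracket.

Besides the holonomy principle, we use three classical theorems of Riemannian geometry \cite{KN}.
\begin{itemize}
\item (de Rham) An orthogonal splitting of $TM$ into $\nabla^g$-parallel distributions comes locally from a Riemannian product.
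\item (Schur) If $\dim M\geq3$ and $\Ric=fg$, then $f$ is constant.
\item (Cartan) Let two Riemannian manifolds have parallel curvature. A linear isometry between tangent spaces which matches the curvature tensors is the differential of a local isometry.
\end{itemize}
The first and third hold globally for complete, simply connected manifolds.

We also use the basic structure theory of compact Lie algebras \cite{Hel}. A Lie algebra with an invariant inner product is the orthogonal sum of its center and its simple ideals, and these are compact. If $\h$ is compact and simple, then its derivations are inner, its Killing form is a negative multiple of the inner product, and its rank is at least $2$ unless $\dim\h=3$. Let $\tf\subset\h$ be a maximal abelian subalgebra, identified with $\tf^*$. The roots form a reduced irreducible root system spanning $\tf$, and $\h=\tf\oplus\bigoplus_{\alpha>0}\h_\alpha$ orthogonally. Each plane $\h_\alpha$ has an orthonormal basis $X_\alpha,Y_\alpha$ with
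\begin{equation}
\label{roots}
[t,X_\alpha]=\alpha(t)Y_\alpha,\qquad[t,Y_\alpha]=-\alpha(t)X_\alpha,\qquad[X_\alpha,Y_\alpha]=\alpha\qquad(t\in\tf).
\end{equation}

The following lemma is well known \cite{AFF}.

\begin{lem}
\label{lem:psct}
A triple $(M,g,\tau)$ is a PSCT geometry if and only if $\nabla^g\tau=0$ and $[\cdot,\cdot]$ satisfies the Jacobi identity. In that case $\hol(\nabla^g)$ and $\hol(\nabla^\tau)$ lie in $\stab(\tau)$, and
\begin{equation}
\label{Rtau}
R^\tau_{X,Y}=R^g_{X,Y}+\ad_{[X,Y]}.
\end{equation}
\end{lem}
\begin{proof}
The action of $-\ad_X$ on $\tau$, evaluated at $(Y,Z,W)$, is
\[
\Omega(X,Y,Z,W):=\langle[X,Y],[Z,W]\rangle+\langle[X,Z],[W,Y]\rangle+\langle[X,W],[Y,Z]\rangle.
\]
This is alternating in $Y,Z,W$ and vanishes for $X=Y$, so $\Omega$ is a $4$-form. It is zero exactly when every $\ad_X$ is a derivation, which is the Jacobi identity. Now $\nabla^\tau\tau=0$ means that $\nabla^g_X\tau=X\intprod\Omega$ for all $X$, and this implies $d\tau=4\Omega$. The equivalence follows.

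Both connections then preserve $\tau$, which gives the inclusions. Since $\nabla^g\tau=0$, we have $R^\tau_{X,Y}-R^g_{X,Y}=\ad_X\ad_Y-\ad_Y\ad_X=\ad_{[X,Y]}$.
\end{proof}

\begin{ex}
\label{ex:models}
Let $H$ be a simply connected compact simple Lie group, with Lie algebra $(\h,[\cdot,\cdot]_\h)$ and an invariant inner product. Consider the group $H$, the Euclidean space $\h$ and the noncompact dual $H^\C/H$ of $H$, and put $\varepsilon=1,0,-1$ respectively. These are simply connected symmetric spaces. Their tangent space at the base point is $\h$, and their curvature there is
\begin{equation}
\label{models}
R_{X,Y}Z=-\tfrac{\varepsilon}{4}[[X,Y]_\h,Z]_\h.
\end{equation}
The holonomy acts through the adjoint representation. Hence $\langle[X,Y]_\h,Z\rangle$ extends to a parallel form $\sigma$, the \emph{canonical $3$-form}. By Lemma~\ref{lem:psct}, every constant multiple of $\sigma$ defines a PSCT geometry. On $H$, the choices $\tau=\pm\frac12\sigma$ give the \emph{$(\pm)$-connections}. They are exchanged by inversion, and the $(-)$-connection makes the left-invariant vector fields parallel.
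\end{ex}

\begin{ex}
\label{ex:three}
On any oriented Riemannian $3$-manifold, $\tau=\alpha\vol_g$ with $\alpha\in\R\setminus\{0\}$ defines a PSCT geometry, with bracket $[X,Y]=\alpha X\times Y$. An \emph{$\alpha$-Sasaki structure} consists of a unit vector field $\xi$ and a skew-symmetric endomorphism $\Phi$ such that
\begin{equation}
\label{sasaki}
\Phi^2=-\Id+\xi\otimes\xi,\qquad\nabla^g_X\xi=\alpha\Phi X,\qquad\nabla^g_X\Phi=\alpha\,\xi\wedge X.
\end{equation}
Its \emph{characteristic connection} is $\nabla^\tau$ with $\tau=\alpha\,\xi\wedge\Phi$. We call the structure \emph{non-round} if the sectional curvature is not constant.
\end{ex}

\section{Splitting and classification}
\label{sec:decomp}

We begin with Theorem~A.

\begin{thm}
\label{thm:split}
Every PSCT geometry is locally isomorphic to a product
\[
(M_0,g_0,0)\times\prod_{i=1}^r(M_i,g_i,\tau_i)
\]
of PSCT geometries, where the tangent Lie algebras of $M_1,\ldots,M_r$ are simple. Each factor of positive dimension is irreducible under the stabilizer of its $3$-form. If $(M,g)$ is complete and simply connected, the isomorphism is global.
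\end{thm}
\begin{proof}
We may assume that $M$ is simply connected. Split the Lie algebra $T_pM$ orthogonally into its center $\h_0$ and its simple ideals $\h_1,\ldots,\h_r$. A derivation $D$ preserves the center. It also preserves each simple ideal, because $D\h_i=D[\h_i,\h_i]\subset[D\h_i,\h_i]\subset\h_i$. By Lemma~\ref{lem:psct}, the splitting is therefore invariant under the connected holonomy group of $\nabla^g$. It extends to a parallel splitting $TM=\bigoplus_iT_i$, to which de Rham's theorem applies.

Distinct summands commute, so $\tau=\sum_{i\geq1}\tau_i$ with $\tau_i\in\Lambda^3T_i$. Each $\tau_i$ is parallel, hence is the pull-back of a parallel form on the factor $M_i$. This factor is PSCT by Lemma~\ref{lem:psct}. Finally, $\stab(\tau_i)=\ad(\h_i)$ is irreducible on $\h_i$ for $i\geq1$, and $\stab(0)=\so(\h_0)$ is irreducible on $\h_0$.
\end{proof}

The next proposition is the key to Theorem~B.

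\begin{prop}
\label{prop:curv}
Let $\h$ be a compact simple Lie algebra with an invariant inner product, and assume $\dim\h>3$. If $R$ is an algebraic curvature tensor on $\h$ such that every $R_{X,Y}$ is a derivation, then $R_{X,Y}=-\kappa\ad_{[X,Y]}$ for some $\kappa\in\R$.
\end{prop}
\begin{proof}
Derivations are inner, so $R_{X,Y}=\ad_{\rho(X\wedge Y)}$ for a linear map $\rho:\Lambda^2\h\to\h$. Let $\mu:\Lambda^2\h\to\h$ be the bracket, which is surjective. The pair symmetry of $R$ reads
\[
\langle\rho(u),\mu(v)\rangle=\langle\mu(u),\rho(v)\rangle,\qquad u,v\in\Lambda^2\h.
\]
Thus $\rho$ vanishes on $\ker\mu$, and $\rho=A\mu$ for a symmetric endomorphism $A$ of $\h$. We must show that $A$ is scalar. The Bianchi identity becomes
\[
[A[X,Y],Z]+[A[Y,Z],X]+[A[Z,X],Y]=0,
\]
and in particular
\begin{equation}
\label{key}
[Z,X]=[Z,Y]=0\quad\Longrightarrow\quad[Z,A[X,Y]]=0.
\end{equation}

We claim that $A$ preserves every maximal abelian subalgebra $\tf$. Fix a positive root $\alpha$. For any other positive root $\beta$, choose $t\in\tf$ with $\beta(t)=0$ and $\alpha(t)\neq0$. By \eqref{roots}, $t$ commutes with $X_\beta$ and $Y_\beta$, so by \eqref{key} it commutes with $A[X_\beta,Y_\beta]=A\beta$. Hence $A\beta$ is orthogonal to the image of $\ad_t$, which contains $\h_\alpha$.

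The positive roots $\beta\neq\alpha$ span $\tf$. Indeed, the root system is irreducible of rank at least $2$, so one such $\beta$ is not orthogonal to $\alpha$. Its reflection $s_\alpha\beta$ is a root other than $\pm\alpha$, and $\beta-s_\alpha\beta$ is a nonzero multiple of $\alpha$. Their span therefore contains all roots. We conclude that $A\tf\perp\h_\alpha$. As $\alpha$ was arbitrary, $A\tf\subset\tf$.

Every $X\in\h$ lies in a maximal abelian subalgebra, so the claim gives $[X,AX]=0$. If $X$ and $Y$ are eigenvectors of $A$ with eigenvalues $a\neq b$, then
\[
0=[X+Y,aX+bY]=(b-a)[X,Y].
\]
So an eigenspace $E\neq0$ of $A$ commutes with $E^\perp$. Then $\langle[\h,E],E^\perp\rangle=\langle\h,[E,E^\perp]\rangle=0$, which says that $E$ is an ideal. Hence $E=\h$.
\end{proof}

We can now prove Theorem~B.

\begin{thm}
\label{thm:irred}
Let $(M,g,\tau)$ be a $\stab(\tau)$-irreducible PSCT geometry with $\tau\neq0$. Then it is locally isomorphic to one of the following, where in {\upshape(i)--(iii)} $H$ is compact and simple and $\tau$ is a nonzero constant multiple of $\sigma$:
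\begin{enumerate}[\upshape(i)]
\item the group $H$ with a bi-invariant metric; here $\hol(\nabla^\tau)=0$ for the $(\pm)$-connections, and $\hol(\nabla^\tau)=\h$ otherwise;
\item the Euclidean space $\h$; here $\hol(\nabla^\tau)=\h$;
\item the symmetric space $H^\C/H$; here $\hol(\nabla^\tau)=\h$;
\item a $3$-manifold with $\tau=\alpha\vol_g$ for a constant $\alpha\neq0$; here $\hol(\nabla^\tau)$ is
\begin{itemize}
\item zero if $g$ has constant curvature $\alpha^2$, which is case {\upshape(i)} for the round $S^3$ with a $(\pm)$-connection,
\item $\uone$ if, on the universal cover, $\nabla^\tau$ is the characteristic connection of a non-round $\alpha$-Sasaki structure,
\item $\so(3)$ otherwise.
\end{itemize}
\end{enumerate}
If $(M,g)$ is complete and simply connected, the isomorphism is global.
\end{thm}
\begin{proof}
The center and the simple ideals of $T_pM$ are $\stab(\tau)$-invariant, and $\tau\neq0$. So $T_pM$ is simple and $\stab(\tau)=\ad(T_pM)$.

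Assume first that $\dim M>3$. By Lemma~\ref{lem:psct} the endomorphisms $R^g_{X,Y}$ are derivations. Proposition~\ref{prop:curv} yields a function $\kappa$ on $M$ with
\begin{equation}
\label{Rg}
R^g_{X,Y}=-\kappa\ad_{[X,Y]}.
\end{equation}
Taking the trace gives $\Ric=-\kappa B$, where $B$ is the Killing form of the bracket. Since $B$ is parallel, it is a constant negative multiple of $g$. By Schur's theorem $\kappa$ is constant, and so $\nabla^gR^g=0$.

Put $\lambda:=2\sqrt{|\kappa|}$ if $\kappa\neq0$, and $\lambda:=1$ if $\kappa=0$. Let $\h$ be the space $T_pM$ with inner product $g_p$ and bracket $[\cdot,\cdot]_\h:=\lambda[\cdot,\cdot]$. Then $R^g_p$ is the tensor \eqref{models} with $\varepsilon=\operatorname{sgn}\kappa$. Cartan's theorem provides a local isometry to $H$, $\h$ or $H^\C/H$ whose differential at $p$ is the identity. It is global if $M$ is complete and simply connected. It carries $\tau$ to $\sigma/\lambda$, since these forms are parallel and agree at one point. By \eqref{Rtau},
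\[
R^\tau_{X,Y}=(1-\kappa)\ad_{[X,Y]}.
\]
If $\kappa\neq1$, these endomorphisms span $\stab(\tau)$, so $\hol(\nabla^\tau)=\stab(\tau)\cong\h$. If $\kappa=1$, then $\nabla^\tau$ is flat. This happens exactly when $\varepsilon=1$ and $\lambda=2$, that is, for the $(\pm)$-connections of $H$.

Now let $\dim M=3$. The parallel form $\tau$ orients $M$ and equals $\alpha\vol_g$ for a constant $\alpha\neq0$. Here
\[
-\ad_{[X,Y]}Z=-\alpha^2(X\times Y)\times Z=\alpha^2\big(\langle Y,Z\rangle X-\langle X,Z\rangle Y\big),
\]
so by \eqref{Rtau}, $\nabla^\tau$ is flat if and only if $g$ has constant curvature $\alpha^2$. In that case \eqref{Rg} holds with $\kappa=1$, and the preceding paragraph applies with $H=S^3$.

The proper subalgebras of $\so(3)$ are $0$ and the conjugates of $\uone$. Thus $\hol(\nabla^\tau)\neq\so(3)$ if and only if the universal cover carries a $\nabla^\tau$-parallel unit vector field $\xi$. For a unit field $\xi$, set $\Phi X:=\xi\times X$. This is the only skew-symmetric $\Phi$ with $\Phi\xi=0$ and $\tau=\alpha\,\xi\wedge\Phi$, and it satisfies the first equation in \eqref{sasaki}. The second equation is precisely $\nabla^\tau\xi=0$. It implies the third, since it gives
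\[
(\nabla^g_X\Phi)Y=\alpha(\xi\times X)\times Y=\alpha(\xi\wedge X)Y.
\]
So such fields $\xi$ correspond to the $\alpha$-Sasaki structures with characteristic connection $\nabla^\tau$. Finally, $R^\tau_{X,Y}\xi=0$ shows that planes containing $\xi$ have sectional curvature $\alpha^2$. Hence the structure is non-round exactly when $\nabla^\tau$ is not flat.
\end{proof}

\begin{rem}
The assumption $\dim\h>3$ enters Proposition~\ref{prop:curv} only through the existence of a second positive root. For $\h=\so(3)$ every symmetric $A$ satisfies the Bianchi identity, which accounts for the arbitrary metric in case~(iv).
\end{rem}

Together, the two theorems give the full classification.

\begin{cor}
\label{cor:prod}
The PSCT geometries are exactly the triples that are locally isomorphic to products
\begin{equation}
\label{prod}
\prod_{i=1}^r(M_i,g_i,\tau_i)\times(\R^k,g_{\mathrm{Eucl}},0)\times\prod_{j=1}^l(N_j,h_j,0),
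\end{equation}
with $(M_i,g_i,\tau_i)$ as in Theorem~\ref{thm:irred} and $(N_j,h_j)$ irreducible and non-flat. The holonomy algebra of $\nabla^\tau$ on \eqref{prod} is the direct sum of those of the factors. A complete, simply connected PSCT geometry is globally of this form.
\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:split} and~\ref{thm:irred} with the de Rham decomposition of $M_0$. In the local case, first shrink $M_0$ until its holonomy algebra has minimal dimension, so that further shrinking does not change it. The connection $\nabla^\tau$ is the product connection, which gives the holonomy algebra. Conversely, \eqref{prod} is PSCT by Lemma~\ref{lem:psct}.
\end{proof}

\section{Parallel almost Hermitian structures}
\label{sec:almHerm}

We close with \cite[Thm.~C]{MS26}. The deduction from Corollary~\ref{cor:prod} follows that paper, except that adjoint holonomy is excluded by a direct calculation.

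\begin{thm}
Let $J$ be an orthogonal almost complex structure on a PSCT geometry, with $\nabla^\tau J=0$. Locally, and globally in the complete, simply connected case, the geometry is a product
\[
(H,g_H,-\tfrac12\sigma)\times\prod_{i=1}^s(S_i,g_i,\alpha_i\vol_i)\times(N,g_N,0).
\]
Here $H$ is a Lie group with a bi-invariant metric and canonical $3$-form $\sigma$, each $(S_i,g_i,\xi_i,\Phi_i)$ is a non-round $\alpha_i$-Sasaki $3$-manifold with its characteristic connection, and $N$ is K\"ahler. The structure $J$ is the sum of the complex structure of $N$, of $\pm\Phi_i$ on each $\xi_i^\perp\subset TS_i$, and of a constant orthogonal complex structure on $\h\oplus\spann\{\xi_1,\ldots,\xi_s\}$, where $\h$ is the space of left-invariant vector fields. Conversely, every such sum is $\nabla^\tau$-parallel.
\end{thm}
\begin{proof}
Work on the product \eqref{prod}, with simply connected factors. The holonomy algebra $\kk$ of each factor commutes with $J$, so $J$ preserves $\kk\cdot T_pM$. For a factor $N_j$ this subspace is its tangent space, so $N_j$ is K\"ahler.

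Suppose that a factor $M_i$ has $\kk=\ad(\h_i)$, where $\h_i$ is its tangent Lie algebra. Then $J$ preserves $\h_i$, and for $X,Y\in\h_i$ we have $[JX,Y]=-[Y,JX]=J[X,Y]$. So $J\ad_X=\ad_{JX}$ is skew-symmetric. As a product of two commuting skew-symmetric maps, it is also symmetric. Hence $\ad_X=0$ for all $X\in\h_i$, a contradiction.

By Theorem~\ref{thm:irred}, each $M_i$ is thus a group with its $(-)$-connection or a non-round Sasaki $3$-manifold. In the latter case $\kk\cdot T_pM=\xi_i^\perp$, on which $J=\pm\Phi_i$. Let $H$ be the product of $\R^k$ and the group factors, and let $N:=\prod_jN_j$. The orthogonal complement of $TN\oplus\bigoplus_i\xi_i^\perp$ is $J$-invariant, and it is framed by $\nabla^\tau$-parallel fields, namely a basis of $\h$ and the $\xi_i$. So $J$ is constant in this frame. The converse holds because each summand is $\nabla^\tau$-parallel.
\end{proof}

\end{document}
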